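\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\centerline{\large\bf A Short Proof of Finite-Dimensional Final Dynamics}

\centerline{\large\bf for Parabolic Systems on the Circle}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent \textit{Abstract.} Romanov found three conditions, each of
which ensures that the dynamics on the attractor of a
reaction-diffusion-convection system on the circle is reproduced by
an ODE with Lipschitz vector field. We give a short self-contained
proof of his theorem. After an explicit exponential substitution, it
comes down to the monotonicity of one quadratic form along the
difference of two solutions. The argument also shows that no
condition on the convection is needed if the diffusion coefficients
are pairwise distinct.

\bigskip
\centerline{\large\bf 1. Introduction}
\medskip

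At large times the solutions of a dissipative parabolic equation
approach a compact invariant set $\mathcal{A}$, the
\textit{attractor}, and one would like to know whether the motion on
this set obeys an ordinary differential equation (ODE). It does when
the equation has an inertial manifold; see the survey [14]. A
property that concerns the attractor alone was introduced in [8].
The dynamics of a semiflow $\{\Phi_t\}$ is called
\textit{finite-dimensional on the attractor} if there are a flow
$\{\Theta_t\}$ generated by a Lipschitz vector field in some
$\mathbb{R}^N$, a compact set $\mathcal{K}$ invariant under this
flow, and a bi-Lipschitz map of $\mathcal{A}$ onto $\mathcal{K}$
that conjugates $\Phi_t$ to $\Theta_t$ for $t\ge 0$.

We study this property for the systems
$$
\partial_t u=D\partial_{xx}u-u+f(x,u)\partial_x u+g(x,u),\qquad
x\in J=\mathbb{R}/\mathbb{Z}. \eqno (1.1)
$$
Here $u\in\mathbb{R}^m$, $D=\mathrm{diag}\{d_j\}$ with $d_j>0$, and
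the matrix $f$ and the vector $g$ are $C^\infty$ on
$J\times\mathbb{R}^m$. The phase space is the Sobolev space
$X^\alpha=\mathcal{H}^{2\alpha}(J,\mathbb{R}^m)$ with a fixed
$\alpha\in(3/4,1)$. Throughout, (1.1) is assumed to be dissipative
in $X^\alpha$.

For $m=1$ the property was established by Romanov [9]. Independently,
Kukavica [5] showed that the attractor is then a Lipschitz graph over
finitely many Fourier modes. Kostianko and Zelik [4] constructed
inertial manifolds for scalar equations, and also a system with
scalar diffusion whose final dynamics is not finite-dimensional. So
some restriction is necessary for $m>1$. The main result of Romanov's
paper [10] reads as follows, $\mathrm{co}\,\mathcal{A}$ being the
convex hull of the attractor.

\medskip
\textit{Each of the conditions below, imposed on the family of
matrices $f(x,u(x))$, $x\in J$, $u\in\mathrm{co}\,\mathcal{A}$, makes
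the dynamics of $(1.1)$ finite-dimensional on the attractor.}

(A) \textit{All matrices of the family are diagonal.}

(B) \textit{$D$ is scalar, the family is commutative, and each of its
matrices has $m$ distinct real eigenvalues.}

(C) \textit{$D$ is scalar, the family is commutative, and its
matrices are symmetric.}
\medskip

The proof in [10] analyses a family of non-self-adjoint boundary value
problems and then appeals to the abstract reduction theorem [9,
Theorem~2.8]. We need neither step. We treat the three cases at once,
need the hypotheses only on $\mathcal{A}$, and construct the ODE
directly. Everything follows from the estimate
$$
\|u-v\|_{\mathcal{H}^2}\le \kappa\,\|u-v\|_{\mathcal{H}^1},\qquad
u,v\in\mathcal{A}. \eqno (1.2)
$$
To get it, we multiply the difference of two solutions by a diagonal
matrix that makes the convection independent of $x$. For the product
$\eta$ and a suitable $\theta>0$, the function
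$e^{2\theta t}(\|\eta\|_{\mathcal{H}^2}^2-\theta\|\eta\|_{\mathcal{H}^1}^2)$
does not increase. It vanishes at $t=-\infty$, so it is never
positive.

The closest earlier argument is Kukavica's for a single equation [5],
recalled in [6, Section~5]. It combines the same substitution with
the spectral barriers of Constantin, Foias, Nicolaenko and Temam [1].
The substitution also appears in [4] and, for systems, in the outline
in [10, Section~6]; its non-periodic form is used in [3,9]. Our
simplification lies in letting one monotone quantity do all the
remaining work.

Section~2 collects general facts and derives the ODE from (1.2).
Section~3 contains two estimates for linear systems, and Section~4
completes the proof. Section~5, which is not needed for the theorem,
gives two extensions. In Section~6 we compare the proof with the
earlier ones.

\bigskip
\centerline{\large\bf 2. General facts}
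\medskip

Write (1.1) as $\partial_t u=G(u)$, where
$$
G(u)=-Au+F(u),\qquad Au=u-Du_{xx},\qquad F(u)=f(x,u)u_x+g(x,u).
$$
The operator $A$ is self-adjoint in the real space
$L^2(J,\mathbb{R}^m)$. It has an orthonormal basis of trigonometric
eigenfunctions, with eigenvalues
$$
1+4\pi^2d_jk^2,\qquad k=0,1,2,\dots,\quad j=1,\dots,m. \eqno (2.1)
$$
We give $\mathcal{H}^s=\mathcal{H}^s(J,\mathbb{R}^m)$ the scalar
product $(u,v)_s=(A^{s/2}u,A^{s/2}v)_{L^2}$. The corresponding norms
$\|\cdot\|_s$ increase with $s$. For integer $s\ge0$, multiplication
by a $C^s$ matrix function is bounded in $\mathcal{H}^s$, with norm
controlled by the $C^s$-norm of the function. The identity matrix is
denoted by $E$.

Dissipativity is used only through its standard consequence:
$\mathcal{A}$ is compact in $X^\alpha$, and each of its points lies
on a complete trajectory $u:\mathbb{R}\to\mathcal{A}$. Solutions are
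understood as in [2]. Constants and uniform bounds below never depend
on time or on the choice of trajectories in $\mathcal{A}$. We begin
with the usual parabolic smoothing.
\medskip

\textbf{Lemma 2.1.} \textit{Complete trajectories in $\mathcal{A}$ are
$C^\infty$ functions of $(t,x)$, and each of their partial
derivatives is uniformly bounded.}
\medskip

\textbf{Proof.} Sending the initial time to $-\infty$ in the variation
of constants formula gives
$$
u(t)=\int_0^\infty e^{-\tau A}F(u(t-\tau))\,d\tau .
$$
For $\sigma>1/2$, products and superpositions with smooth functions
preserve boundedness in $\mathcal{H}^\sigma$ [12, Chapters~4, 5].
Hence for $s>3/2$ the map $F$ takes bounded subsets of
$\mathcal{H}^s$ to bounded subsets of $\mathcal{H}^{s-1}$. The norm
of $e^{-\tau A}:\mathcal{H}^{s-1}\to\mathcal{H}^{s+1/2}$ is at most
$\sup_{\lambda\ge1}\lambda^{3/4}e^{-\tau\lambda}\le
\tau^{-3/4}e^{-\tau/2}$, which is integrable. So if $\mathcal{A}$ is
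bounded in $\mathcal{H}^s$, it is bounded in $\mathcal{H}^{s+1/2}$.
Starting from $s=2\alpha$, we find that it is bounded in every
$\mathcal{H}^s$. By interpolation, $u(t)$ is continuous in every
$\mathcal{H}^s$. Thus all $x$-derivatives of $u$ are continuous and
uniformly bounded, and (1.1) expresses the other derivatives through
them. $\Box$
\medskip

For $u,v\in\mathcal{A}$ and $h=u-v$ we have
$$
G(u)-G(v)=-Ah+f(x,u)h_x+B_0h, \eqno (2.2)
$$
where $B_0h=(f(x,u)-f(x,v))v_x+g(x,u)-g(x,v)$ with the matrix
$$
B_0=\int_0^1\frac{\partial}{\partial w}
\bigl(f(x,w)v_x+g(x,w)\bigr)\Big|_{w=v+\tau h}\,d\tau .
$$
By Lemma~2.1, $f(x,u)$ and $B_0$ are uniformly bounded in $C^1(J)$.
Therefore
$$
\|B_0h\|_1\le c\|h\|_1,\qquad \|G(u)-G(v)\|_0\le c\|h\|_2 .
\eqno (2.3)
$$

The next lemma belongs to the circle of criteria found in [8]. We
prove it in full.
\medskip

\textbf{Lemma 2.2.} \textit{If $\|u-v\|_2\le\kappa\|u-v\|_1$ for some
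$\kappa\ge1$ and all $u,v\in\mathcal{A}$, then the dynamics of $(1.1)$
is finite-dimensional on the attractor.}
\medskip

\textbf{Proof.} Let $P$ be the spectral projection of $A$ for the
eigenvalues not exceeding $4\kappa^2$. Identify its range, normed by
$\|\cdot\|_1$, with $\mathbb{R}^N$. For $h=u-v$ we have
$\|h-Ph\|_1\le(2\kappa)^{-1}\|h\|_2\le\frac12\|h\|_1$. Hence
$\|h\|_1\le2\|Ph\|_1$ and
$$
\|Ph\|_1\le\|h\|_{2\alpha}\le\|h\|_2\le2\kappa\|Ph\|_1. \eqno (2.4)
$$
So $P$ is a bi-Lipschitz map of $\mathcal{A}\subset X^\alpha$ onto the
compact set $\mathcal{K}=P\mathcal{A}$. Define a vector field $p$ on
$\mathcal{K}$ by $p(Pu)=PG(u)$. By (2.3) and (2.4) it is Lipschitz,
say with constant $\ell$. Extend it to a Lipschitz field on
$\mathbb{R}^N$ by applying McShane's formula [7] to each coordinate:
$$
p_i(\xi)=\min_{\zeta\in\mathcal{K}}\,(p_i(\zeta)+\ell\,|\xi-\zeta|).
$$
Let $\{\Theta_t\}$ be its flow. If $u(t)$ is a complete trajectory in
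$\mathcal{A}$, then $Pu(t)$ solves $\partial_t\xi=p(\xi)$. By
uniqueness, $Pu(t)=\Theta_tPu(0)$ for all $t\in\mathbb{R}$. Thus
$\mathcal{K}$ is invariant and $P\Phi_t=\Theta_tP$ on $\mathcal{A}$.
$\Box$

\bigskip
\centerline{\large\bf 3. Linear parabolic systems}
\medskip

In this section all functions are real and $C^\infty$ on
$\mathbb{R}\times J$, and $K>0$ is a given number. The first lemma is
the heart of the proof.
\medskip

\textbf{Lemma 3.1.} \textit{Assume that $\sup_t\|\eta(t)\|_2<\infty$
and
$$
\eta_t+A\eta=M(t)\eta_x+r,\qquad \|r(t)\|_1\le K\|\eta(t)\|_1,
$$
where the matrices $M(t)$ are independent of $x$, symmetric, and
commute with $D$. Then $\|\eta(t)\|_2^2\le\theta\|\eta(t)\|_1^2$ for
all $t$, with $\theta=\theta(K,D)$.}
\medskip

\textbf{Proof.} Only $O(\sqrt{\lambda})$ of the numbers (2.1) lie
below $\lambda$, so their $K$-neighbourhoods cannot cover
$(0,\infty)$. Fix $\theta>0$ at distance at least $K$ from all of
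them, and put
$$
L=A-\theta,\qquad
V(t)=(L\eta,\eta)_1=\|\eta\|_2^2-\theta\|\eta\|_1^2 .
$$
By the choice of $\theta$, we have
$\|r\|_1\le K\|\eta\|_1\le\|L\eta\|_1$. The operator $M(t)\partial_x$
is skew-symmetric and commutes with $A$, so $(M\eta_x,L\eta)_1=0$.
Since $\eta_t+\theta\eta=-L\eta+M\eta_x+r$, we obtain
$$
\tfrac12V'+\theta V=(\eta_t+\theta\eta,L\eta)_1
=-\|L\eta\|_1^2+(r,L\eta)_1\le0. \eqno (3.1)
$$
Thus $e^{2\theta t}V(t)$ does not increase. It tends to zero as
$t\to-\infty$, because $V$ is bounded. Hence $V\le0$. $\Box$
\medskip

A diagonal convection matrix can be replaced by its mean value.
\medskip

\textbf{Lemma 3.2.} \textit{Assume that $\sup_t\|h(t)\|_2<\infty$ and
$$
h_t+Ah=B(t,x)h_x+r,\qquad \|r(t)\|_1\le K\|h(t)\|_1,
$$
where the matrix $B$ is diagonal and is bounded by $K$ together with
its derivatives of first and second order. Then
$\|h(t)\|_2\le\kappa\|h(t)\|_1$ for all $t$, with
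$\kappa=\kappa(K,D)$.}
\medskip

\textbf{Proof.} Introduce the diagonal matrices
$$
M(t)=\int_0^1B(t,y)\,dy,\qquad
S(t,x)=\exp\Bigl(\frac12D^{-1}\int_0^x(B(t,y)-M(t))\,dy\Bigr).
\eqno (3.2)
$$
Then $S$ has period $1$ in $x$, commutes with $D$, and satisfies
$$
SB-2DS_x=MS. \eqno (3.3)
$$
For $\eta=Sh$ the product rule gives
$$
\eta_t+A\eta-M\eta_x=(SB-2DS_x-MS)h_x+Sr+(S_t-DS_{xx}-MS_x)h,
$$
and the first term on the right vanishes by (3.3). The norms of $S$
and $S^{-1}$ in $C^2(J)$, and that of $S_t-DS_{xx}-MS_x$ in $C^1(J)$,
are bounded in terms of $K$ and $D$. So $\|\eta\|_s$ and $\|h\|_s$ are
uniformly equivalent for $s=1,2$, and the $\mathcal{H}^1$-norm of the
right-hand side is at most $K'\|\eta\|_1$ with $K'=K'(K,D)$. Now apply
Lemma~3.1 to $\eta$. $\Box$

\bigskip
\centerline{\large\bf 4. Main results}
\medskip

\textbf{Theorem 4.1.} \textit{Assume that there is a constant
invertible real matrix $C$ such that $CD=DC$ and $C^{-1}f(x,u(x))C$
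is diagonal for all $x\in J$, $u\in\mathcal{A}$. Then the dynamics of
$(1.1)$ is finite-dimensional on the attractor.}
\medskip

\textbf{Proof.} Take complete trajectories $u(t)$ and $v(t)$ through
any two points of $\mathcal{A}$, and put $h=C^{-1}(u-v)$. Since $C$
commutes with $A$, identity (2.2) gives
$$
h_t+Ah=Bh_x+C^{-1}B_0Ch,\qquad B=C^{-1}f(x,u(t,x))C .
$$
The matrix $B$ is diagonal. By Lemma~2.1 and (2.3), the hypotheses of
Lemma~3.2 hold with one $K$ for all pairs of trajectories. This
proves (1.2), and Lemma~2.2 applies. $\Box$
\medskip

\textbf{Theorem 4.2} ([10, Theorems~4.3, 4.5, 4.6]). \textit{Under any
of the conditions} (A), (B), (C), \textit{the dynamics of $(1.1)$ is
finite-dimensional on the attractor.}
\medskip

\textbf{Proof.} In case (A), use Theorem~4.1 with $C=E$. In cases (B)
and (C), the matrices $f(x,u(x))$ commute and each is diagonalizable
over $\mathbb{R}$. Such a family has a common real eigenbasis: unless
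all its members are scalar, split $\mathbb{R}^m$ into the eigenspaces
of a non-scalar member, which are invariant under the family, and use
induction on the dimension. Take this basis as the columns of $C$.
Since $D$ is scalar, $CD=DC$, and Theorem~4.1 applies. $\Box$

\bigskip
\centerline{\large\bf 5. Some extensions}
\medskip

The results of [10], and those of [11] for Dirichlet conditions,
require that $f$ commute with $D$. On the circle, the entries of $f$
that link different diffusion coefficients turn out to be harmless.
We have not met the following statement in the literature. Its proof
uses the familiar decoupling of a system by an operator of order $-1$;
compare [13].
\medskip

\textbf{Proposition 5.1.} \textit{Assume that $f_{ij}(x,u(x))=0$ on
$J\times\mathcal{A}$ whenever $i\ne j$ and $d_i=d_j$. Then the
dynamics of $(1.1)$ is finite-dimensional on the attractor. In
particular, this is so for every $f$ if the $d_j$ are pairwise
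distinct.}
\medskip

\textbf{Proof.} For complete trajectories $u,v$ in $\mathcal{A}$, put
$h=u-v$ and $B=f(x,u)$, and let $\widehat B$ be the diagonal part of
$B$. Set $Y_{ij}=B_{ij}/(d_i-d_j)$ if $d_i\ne d_j$, and $Y_{ij}=0$
otherwise. Then $DY-YD=B-\widehat B$.

For $\mu>0$, the Fourier multiplier
$T=\partial_x(\partial_{xx}-\mu^2)^{-1}$ has norm at most $1/(2\mu)$
in each $\mathcal{H}^s$. It is bounded from $\mathcal{H}^s$ to
$\mathcal{H}^{s+1}$, and $T\partial_{xx}=\partial_x+\mu^2T$. Put
$z=Th$ and $\widehat h=h+Yz$. By Lemma~2.1 we can fix $\mu$,
independently of $u$ and $v$, so that $\|Yz\|_s\le\frac12\|h\|_s$ for
$s=1,2$. These norms of $h$ and $\widehat h$ are then uniformly
equivalent.

Write $\simeq$ for equality up to a term whose $\mathcal{H}^1$-norm is
at most $\mathrm{const}\,\|h\|_1$. We have $z\simeq0$, $z_x\simeq0$,
$z_{xx}\simeq h_x$ and, by (2.2),
$$
z_t=T(Dh_{xx}-h+Bh_x+B_0h)\simeq Dh_x .
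$$
Consequently $\widehat h_x\simeq h_x$ and
$$
\widehat h_t+A\widehat h\simeq Bh_x+Yz_t-DYz_{xx}
\simeq(B+YD-DY)h_x=\widehat Bh_x\simeq\widehat B\,\widehat h_x .
$$
Lemma~3.2 applied to $\widehat h$ gives (1.2), and Lemma~2.2 finishes
the proof. $\Box$
\medskip

\textbf{Remark 5.2.} The monodromy condition of [10, Lemma~4.1], from
which (A)--(C) are derived there, is covered as well. By the mean
value formula, (2.2) also holds with
$B=\int_0^1f(x,v+\tau h)\,d\tau$ in place of $f(x,u)$ and with another
$B_0$ obeying the same bounds. Let $W(t,x)$ solve
$W_x=\frac12WD^{-1}B$, $W(t,0)=E$. The condition says that $B$
commutes with $D$ and that all the matrices $W(t,1)$ become symmetric
positive definite after one constant change of basis. This change can
be chosen to commute with $D$: either $D$ is scalar, or $D$ and these
matrices form a commuting family of real diagonalizable matrices. In
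the new basis, replace (3.2) by
$$
\Lambda(t)=\ln W(t,1),\qquad M=2D\Lambda,\qquad S=e^{-x\Lambda}W .
$$
The matrix $S$ is periodic because $W(t,x+1)=W(t,1)W(t,x)$. Both $M$
and $S$ commute with $D$, the matrix $M$ is symmetric, and (3.3)
holds. By Gronwall's inequality, $W^{\pm1}$ and their derivatives are
uniformly bounded for $0\le x\le1$. Hence $W(t,1)$ stays in a compact
set of positive definite matrices, where the logarithm is smooth. So
$S^{\pm1}$ have the required bounds, and the proof of Lemma~3.2 goes
through unchanged.

\bigskip
\centerline{\large\bf 6. Comparison with other approaches}
\medskip

In [10] the first-order term is removed entirely. This twists the
boundary conditions by a monodromy matrix and makes the spectrum
complex and dependent on the pair $(u,v)$. One must then prove
similarity to normal operators, check the regularity of several
operator fields, and find spectral gaps that grow at a prescribed
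rate, before [9, Theorem~2.8] can be invoked. Here the mean
convection is kept, and it drops out of (3.1). The only spectrum is
that of $A$, and one gap of length $2K$ is enough. The alternative
outlined without proof in [10, Section~6] uses (3.2) in the diagonal
case, but goes on through dichotomies for non-autonomous equations, a
backward Lipschitz estimate and a criterion from [8].

The scalar argument of [5,6] differentiates the Dirichlet quotient
$\|\eta_x\|_{L^2}^2/\|\eta\|_{L^2}^2$ and shows that it cannot cross
the middle of a wide gap from below. The right-hand side of (3.1) is
the expression that defines such a barrier in [1]. A barrier helps
only once the quotient is known to lie under it at an earlier time,
which needs its own argument. The resulting bound also concerns
$\mathcal{H}^1$, whose norm is weaker than that of $X^\alpha$. We use
the form $V$ in place of the quotient, so that (3.1) is linear in
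$V$, like the strong cone conditions discussed in [14], and
boundedness of the solutions alone gives $V\le0$. Taking the form in
$\mathcal{H}^1$ yields the $\mathcal{H}^2$-estimate (1.2), which
controls both the phase space norm and the vector field.

\bigskip
\centerline{\large\bf References}
\medskip

\noindent [1] P. Constantin, C. Foias, B. Nicolaenko and R. Temam,
``Spectral barriers and inertial manifolds for dissipative partial
differential equations'', \textit{J. Dyn. Differ. Eq.}, \textbf{1}:1
(1989), 45--73.

\noindent [2] D. Henry, \textit{Geometric theory of semilinear
parabolic equations}, Lect. Notes in Math., vol. \textbf{840},
Springer, 1981.

\noindent [3] D. A. Kamaev, ``Families of stable manifolds of
invariant sets of systems of parabolic equations'', \textit{Russ.
Math. Surv.}, \textbf{47}:5 (1992), 185--186.

\noindent [4] A. Kostianko and S. Zelik, ``Inertial manifolds for 1D
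reaction-diffusion-advection systems. Part II: Periodic boundary
conditions'', \textit{Comm. Pure Appl. Anal.}, \textbf{17}:1 (2018),
285--317.

\noindent [5] I. Kukavica, ``Fourier parametrization of attractors for
dissipative equations in one space dimension'', \textit{J. Dyn.
Differ. Eq.}, \textbf{15}:2--3 (2003), 473--484.

\noindent [6] I. Kukavica, ``Inertial manifolds for second-order
parabolic equations in one space dimension'', arXiv:2611.39185 (2026).

\noindent [7] E. J. McShane, ``Extension of range of functions'',
\textit{Bull. Amer. Math. Soc.}, \textbf{40} (1934), 837--842.

\noindent [8] A. V. Romanov, ``Finite-dimensional limiting dynamics
for dissipative parabolic equations'', \textit{Sb. Mathematics},
\textbf{191}:3 (2000), 415--429.

\noindent [9] A. V. Romanov, ``Finite-dimensional dynamics on
attractors of non-linear parabolic equations'', \textit{Izv. Math.},
\textbf{65}:5 (2001), 977--1001.

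\noindent [10] A. V. Romanov, ``Final dynamics of systems of nonlinear
parabolic equations on the circle'', \textit{AIMS Mathematics},
\textbf{6}:12 (2021), 13407--13422. Statements are numbered as in
arXiv:2011.01822.

\noindent [11] A. V. Romanov, ``Finite-dimensional reduction of
systems of nonlinear diffusion equations'', arXiv:2210.00499 (2022).

\noindent [12] T. Runst and W. Sickel, \textit{Sobolev spaces of
fractional order, Nemytskij operators, and nonlinear partial
differential equations}, de Gruyter, Berlin, 1996.

\noindent [13] M. E. Taylor, ``Reflection of singularities of
solutions to systems of differential equations'', \textit{Comm. Pure
Appl. Math.}, \textbf{28} (1975), 457--478.

\noindent [14] S. Zelik, ``Inertial manifolds and finite-dimensional
reduction for dissipative PDEs'', \textit{Proc. Roy. Soc. Edinburgh,
Ser. A}, \textbf{144}:6 (2014), 1245--1327.

\end{document}
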